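# Full abstraction for the stochastic λ-calculus with continuous distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azevedo de Amorim, Kozen, Mardare, Panangaden and Roberts gave a sound and adequate semantics for the untyped call-by-value stochastic λ-calculus. We give a semantics that is also fully abstract: two terms have the same denotation exactly when they are contextually equivalent. The theorem holds for their calculus and for its extension with real numbers, arbitrary Borel primitives, continuous sampling and bounded soft conditioning. A term denotes a measure on finite interaction trees, restricted to the sets of trees that an observer can produce without guessing a real number.

## 1. Previous work and the new result

The main theorem of [1] concerns the untyped call-by-value λ-calculus with fair choice ⊕. It says that evaluation preserves denotations, and that a program denotes ⊥ on exactly the coin sequences on which it diverges. That semantics is not fully abstract: it separates $\Omega\oplus\lambda x.x$ from $(\lambda x.x)\oplus\Omega$. Continuous distributions and conditioning are left there as future work.

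For **discrete** probability, fully abstract models are known for probabilistic PCF (Ehrhard, Pagani and Tasson [10]), for call-by-push-value with recursive types (Ehrhard and Tasson [12]), and for the untyped calculus under head reduction (Clairambault and Paquet [6], Leventis and Pagani [18]).

For **continuous** probability, the best results I know are the following.

- Measurable cones [11] and quasi-Borel predomains [20] give adequate models of higher-order languages with recursion.
- Kammar, Katsumata and Saville [15] construct fully abstract models, also over quasi-Borel spaces, for a simply typed calculus without recursion. Sabok, Staton, Stein and Wolman [19] prove that quasi-Borel spaces are fully abstract for name generation at first-order types.
- Wand et al. [21] characterise contextual equivalence by a logical relation on syntax.
- Barthe, Crubillé, Dal Lago and Gavazzo [2] characterise it by bisimilarity and testing when all primitives are continuous. They show that their testing equivalence is unsound without that restriction.

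In 2026, Crubillé [7], discussing integrable cones, described continuous counterparts of the discrete full abstraction theorems as still an open problem.

We treat two calculi at once (§2): the *pure* calculus of [1], and a *continuous* calculus with any set of Borel primitives that includes comparison. Sections 3–5 construct sets $\mathcal D_n$, without reference to λ-terms or reduction, and a denotation $[\![M]\!]\in\mathcal D_n$ for each term in $n$ variables. A denotation is an integration functional on trees, one of which is the empty tree $[\,]$. Write $P(M)$ for the probability that $M$ terminates.

**Theorem 1.** In both calculi:

- **(a) Compositionality.** Every term constructor is interpreted by an operation on the sets $\mathcal D_n$.
- **(b) Soundness and adequacy.** For closed $M$,
$$[\![M]\!]=\mathbb E\big(\,[\![V]\!]\ ;\ M\text{ terminates with value }V\big),\qquad P(M)=[\![M]\!](\mathbf 1_{\{[\,]\}}).$$
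- **(c) Full abstraction.** Interpret $M,N$ over the variables free in either. They are contextually equivalent if and only if $[\![M]\!]=[\![N]\!]$.
- **(d) Finite tests.** Inequivalent terms are separated by one of the explicit contexts of §6. These use no continuous sampling, and no recursion other than the divergent term $\Omega$.

Part (b) is the distributional form of the theorem of [1], and part (c) is the improvement. To my knowledge, this is the first fully abstract denotational semantics for a language combining higher-order functions, general recursion and continuous sampling.

The theorem concerns equivalence rather than the contextual preorder, and it covers scores bounded by 1. It does not decide whether the models of [11, 20] or integrable cones are fully abstract.

**Borrowed ideas.** The semantic clauses follow the weighted relational model [17] in call-by-value form [9]. Counting steps in the model goes back to [5, 17]. Extracting a coefficient from a parametrised test is the method of [10, 12]. Presenting an object by seeds, modulo equality of integrals, is as in [13]. The new ingredients are an algebra of weights on uncountable sets of trees (§3), the observable sets (§5), and the proof that tests recover exactly the restriction to those sets (§6).

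## 2. The calculi

For the continuous calculus, put $R=\mathbb R$. Fix any set of Borel functions $f:\mathbb R^k\to\mathbb R$, the *primitives*, containing $\mathrm{lt}(x,y)=\mathbf 1\{x<y\}$. Values and terms are
$$V::=x\mid r\mid\lambda x.M\qquad(r\in R),$$
$$M::=V\mid c\mid MN\mid M\oplus N\mid f(V_1,\dots,V_k)\mid \mathsf{if}\ V\ \mathsf{then}\ M\ \mathsf{else}\ N\mid\mathsf{sample}.$$
For the pure calculus, put $R=\emptyset$ and omit the last three forms.

Here $c$ ranges over a countable set of *names*. Each name has a definition $\sigma(c)$, a closed abstraction that may mention names. Thus the recursive capsules of [1] are closed terms.

Closed terms reduce inside evaluation contexts $E::=\square\mid EN\mid VE$ by these rules:

- $(\lambda x.M)V\to M[V/x]$ and $c\to\sigma(c)$.
- $f(r_1,\dots,r_k)$ reduces to its value.
- $\mathsf{if}\ r\ \mathsf{then}\ M\ \mathsf{else}\ N$ reduces to $M$ if $r\ne0$, and to $N$ otherwise.
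- $M\oplus N$ reduces to each of $M,N$ with probability $1/2$.
- $\mathsf{sample}$ reduces to a uniformly distributed $r\in[0,1]$.

All other closed non-values are stuck and count as non-terminating. The β-rule of [1] stores the argument instead of substituting it, which only adds look-up steps.

The reducts of a given term have countably many shapes once their real constants are erased. So reduction is a Markov chain on a standard Borel space, as in [4]. Write $M\simeq N$ if $P(C[M])=P(C[N])$ for every context $C$ making both terms closed.

Put $\Omega=(\lambda x.xx)(\lambda x.xx)$, and write $\mathsf{let}\ x=M\ \mathsf{in}\ N$ for $(\lambda x.N)M$. Soft conditioning with a score $r\in[0,1]$ is definable: sample $x$, and diverge unless $x<r$.

## 3. Weights

All spaces are standard Borel, and $0\cdot\infty=0$. Let $U(X)$ be the set of *upper semianalytic* functions $h:X\to[0,\infty]$, those for which every set $\{h>t\}$ is analytic. We use the following standard facts ([3, §§7.6–7.7], [16]).

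- $U(X)$ contains the Borel functions. It is closed under countable sums, finite products and precomposition with Borel maps.
- Its members are universally measurable. Integrating out one variable against a σ-finite measure preserves upper semianalyticity, and Tonelli's theorem applies.

For a Borel map $p:X\to Y$, define the *fibre sum* $(p_!h)(y)=\sum_{p(x)=y}h(x)$. If $h\in U(X)$, then $p_!h\in U(Y)$. Indeed, $(p_!h)(y)>t$ holds exactly when there are distinct $x_1,\dots,x_k$ over $y$ and rationals $q_i<h(x_i)$ with $\sum q_i>t$. This is an analytic condition.

If $p$ is countable-to-one and $h$ is Borel, then $p(X)$ and $p_!h$ are Borel, by the Lusin–Novikov theorem [16, 18.10].

A *presentation* on $X$ consists of a σ-finite space $(S,\nu)$ of *seeds* and a function $F\in U(S\times X)$. It defines a functional
$$\langle F,h\rangle=\int_S\sum_{x\in X}F(s,x)h(x)\,\nu(ds),\qquad h\in U(X).$$
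This functional is monotone, homogeneous and countably additive. A **weight** on $X$ is a presentation modulo equality of these functionals.

We use four operations on weights.

- A *countable sum* uses the disjoint union of the seed spaces.
- The *product* $FG$ is presented by $F(s,x)G(s',x)$ on the product of the seed spaces.
- The *pullback* $F\circ p$ along a Borel map is taken seed by seed.
- The *fibre sum* $p_!F$ is also taken seed by seed.

These do not depend on the presentations. For sums this is clear. For the other three it follows from
$$\langle FG,h\rangle=\int\langle F,G(s',\cdot)h\rangle\,ds',\qquad \langle F\circ p,h\rangle=\langle F,p_!h\rangle,\qquad\langle p_!F,h\rangle=\langle F,h\circ p\rangle,$$
together with the first identity with $F$ and $G$ exchanged.

We write weights like functions. For example, $\sum_wF(w,u)G(w)$ is a fibre sum of a product of pullbacks. Such an expression is presented by the same expression in the presenting functions, with a separate seed for each factor. Consequently the following are valid for weights: associativity, commutativity, distributivity, interchange of sums, Borel changes of summation variable, and case distinctions along countable Borel partitions.

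A function in $U(X)$ gives an *ordinary* weight, with a one-point seed space. This embedding is injective, as one sees by testing on singletons, and it preserves the four operations. On a countable space every weight is ordinary.

In general a weight is not determined by its values at points. For example, $F(s,x)=\mathbf 1\{x=s\}$ with $s$ uniform presents Lebesgue measure. We argue pointwise only with ordinary weights or with fixed seeds.

## 4. Interpretation and adequacy

The set $W$ of *types* is the least solution of
$$W=R\ \sqcup\ \mathcal M_{\rm fin}(W\times W).$$
So a type is a real number or a finite multiset $[w_1\to u_1,\dots,w_k\to u_k]$ of *arrows*. It is a finite tree recording how a value is used: read as a number, or called $k$ times. The empty multiset $[\,]$ records no use.

The set $W$ is standard Borel. Build it in countably many stages, identifying multisets with lists sorted by a Borel linear order.

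Give $W$ a partial commutative monoid structure with unit $[\,]$. The product of two multisets is their sum, $r\cdot r=r\cdot[\,]=r$, and all other products are undefined. Extend this componentwise to $W^n$.

For weights depending on $\gamma\in W^n$, and possibly on further arguments, put
$$(F\star G)(\gamma)=\sum_{\gamma'\gamma''=\gamma}F(\gamma')G(\gamma''),\qquad \delta(\gamma)=\mathbf 1\{\gamma=([\,],\dots,[\,])\}.$$
The operation $\star$ is associative and commutative, with unit $\delta$. Also put $\chi_r(u)=\mathbf 1\{u=[\,]\text{ or }u=r\}$.

To a term $M$ in variables $x_1,\dots,x_n$ we assign a formal series $|M|_\tau=\sum_\ell\tau^\ell|M|_\ell$. Its coefficients are weights in $(\gamma;u)\in W^n\times W$. We suppress $\gamma$ where possible.

$$\begin{aligned}
|x_i|_\tau(\gamma;u)&=\mathbf 1\{\gamma_i=u,\ \gamma_j=[\,]\text{ for }j\ne i\},\\
|r|_\tau(u)&=\delta\,\chi_r(u),\\
|\lambda x.M|_\tau([w_i\to u_i]_{i\le k})&=|M|_\tau(\cdot,w_1;u_1)\star\dots\star|M|_\tau(\cdot,w_k;u_k),\\
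|\lambda x.M|_\tau(r)&=0,\\
|MN|_\tau(u)&=\tau\sum_w|M|_\tau([w\to u])\star|N|_\tau(w),\\
|M\oplus N|_\tau&=\tfrac\tau2\,(|M|_\tau+|N|_\tau),\\
|c|_\tau&=\tau\,|\sigma(c)|_\tau,\\
|f(V_1,\dots,V_k)|_\tau(u)&=\tau\sum_{\vec r\in R^k}\chi_{f(\vec r)}(u)\;|V_1|_\tau(r_1)\star\dots\star|V_k|_\tau(r_k),\\
|\mathsf{if}\ V\ \mathsf{then}\ M\ \mathsf{else}\ N|_\tau(u)&=\tau\sum_{r\ne0}|V|_\tau(r)\star|M|_\tau(u)+\tau\,|V|_\tau(0)\star|N|_\tau(u).
\end{aligned}$$

Finally, $|\mathsf{sample}|_\tau$ is $\tau$ times the weight presented by $\delta(\gamma)\chi_s(u)$, with $s$ uniform in $[0,1]$.

These clauses define $|M|_\ell$ by induction on $\ell$ and then on $M$. Put $|M|=\sum_\ell|M|_\ell$. By distributivity, the weights $|M|$ satisfy the same clauses with $\tau=1$.

**Lemma 2.**

- (a) Reordering the variables permutes the coordinates of $\gamma$. Adding an unused variable $x$ multiplies $|M|_\tau$ by $\mathbf 1\{\gamma_x=[\,]\}$.
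- (b) For a closed value $V$,
$$|M[V/x]|_\tau(\gamma;u)=\sum_w|M|_\tau(\gamma,w;u)\,|V|_\tau(w).$$

*Proof.* Part (a) follows by the defining induction, since $ww'=[\,]$ only if $w=w'=[\,]$.

For (b), put $v=|V|_\tau$. We have
$$v([\,])=1,\qquad v(w)v(w')=v(ww'),\tag{1}$$
where the second identity is between weights on $W\times W$, and its right side is $0$ if $ww'$ is undefined.

For $V=r$, check (1) directly on $\chi_r$. For an abstraction, both sides vanish where $w$ or $w'$ is real. Partition the remaining pairs by their sizes and by the permutation that sorts their concatenation. On each piece the two sides are the same product in a different order.

Define $(\mathsf SF)(\gamma)=\sum_wF(\gamma,w)v(w)$. By (1), $\mathsf S\delta=\delta$ and $\mathsf S(F\star G)=\mathsf SF\star\mathsf SG$. Also, $\mathsf S$ is linear and commutes with pullbacks and fibre sums in the other arguments. Hence it commutes with every clause.

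By (a) and (1), $\mathsf S$ sends $|x|_\tau$ to $|V|_\tau$, and it leaves the interpretations of other variables and of closed terms unchanged. Induction on $M$ finishes the proof. ∎

**Proposition 3.** For closed $M$ and every $h\in U(W)$,
$$\langle|M|,h\rangle=\mathbb E\big(\langle|V|,h\rangle\ ;\ M\text{ terminates with value }V\big).$$
In particular, $\langle|M|,\mathbf 1_{\{[\,]\}}\rangle=P(M)$ and $|\Omega|=0$.

*Proof.* By Lemma 2(b), $\langle|N|_\ell,h\rangle$ is upper semianalytic in the real constants of $N$. So all the expectations below exist.

We claim that for every closed non-value $M$,
$$\langle|M|_\tau,h\rangle=\tau\,\mathbb E\,\langle|M'|_\tau,h\rangle,\tag{2}$$
where $M'$ is the random one-step reduct. If $M$ is stuck, the right side is $0$.

Write $M=E[Q]$, where $Q$ is an application of two values, a name, a choice, a primitive call, a conditional or $\mathsf{sample}$.

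First let $E=\square$. For a β-redex, (2) is Lemma 2(b). The other cases follow directly from the clauses, using $|V|_\tau(r)=\mathbf 1\{V=r\}$ and $|r|_\tau([w\to u])=0$.

For general $E$, induction on $E$ gives a series of weights $e$, independent of $Q$, such that
$$|E[Q]|_\tau(u)=\sum_w|Q|_\tau(w)\,e(w,u).$$
Fix the seed of a coefficient of $e$, apply the case $E=\square$, and integrate using Tonelli's theorem. This proves (2).

Induction on $\ell$ now gives
$$\langle|M|_\ell,h\rangle=\sum_{k\le\ell}\mathbb E\big(\langle|V|_{\ell-k},h\rangle\ ;\ M\text{ reaches a value }V\text{ in exactly }k\text{ steps}\big).$$
Sum over $\ell$. The last assertions follow because $|V|([\,])=1$ and $\Omega$ never terminates. ∎

## 5. Observable sets and the model

The weight $|M|$ contains too much information. It records, for instance, what happens if the observer guesses a secret uniform sample. We now describe the interactions that need no such guess. The rules below are a linear-logic form of innocent observation [14].

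A *stock* is a finite set of reals together with a finite multiset of arrows. A comma denotes union on the reals and sum on the arrows. Every type is a stock, and $ww'$, when defined, is the stock $w,w'$. Below, $K$ contains only reals, and $A,B$ contain only arrows.

Let $\Phi$ be a countable set of reals and primitives. Let $\mathrm{cl}_\Phi K$ be the closure of $K$ and the reals of $\Phi$ under the primitives of $\Phi$. This is a countable set. Define $\vdash_\Phi$ by three rules:

$$\frac{r\in\mathrm{cl}_\Phi K}{K\vdash r}\ (\text{real})\qquad\qquad
\frac{K,A_i,w_i\vdash u_i\quad(1\le i\le k)}{K,A_1,\dots,A_k\vdash[w_i\to u_i]_{i\le k}}\ (\text{abs},\ k\ge0)$$

$$\frac{K,A\vdash w\qquad K,B,u\vdash v}{K,A,B,[w\to u]\vdash v}\ (\text{call})$$

Reals may be reused, but each arrow is used exactly once. Enlarging $\Phi$ preserves derivability.

**Lemma 4.** For a fixed $\Phi$:

- (a) If $K,A\vdash v$ and $\mathrm{cl}_\Phi K\subseteq\mathrm{cl}_\Phi K'$, then $K',A\vdash v$.
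- (b) $w\vdash w$ and $[w\to u],w\vdash u$.
- (c) (Cut.) If $\Gamma\vdash w$ and $\Delta,w\vdash v$, then $\Gamma,\Delta\vdash v$.

*Proof.* Part (a) is an induction on the derivation.

For (b), the second sequent follows from $w\vdash w$ and $u\vdash u$ by (a) and (call). The first follows by induction on $w$: use (real) for a real, and for a multiset apply (abs) to the second sequent for each of its arrows.

For (c), by (a) we may assume that the hypotheses are $K,A\vdash w$ and $K,B,w\vdash v$. Induct on the size of $w$, and then on the derivation of $K,A\vdash w$. Consider the last rule of that derivation.

*(real).* Then $A$ is empty and $w\in\mathrm{cl}_\Phi K$. Apply (a).

*(call).* Cut the second premise against $K,B,w\vdash v$, first adding a real to the latter by (a) if necessary. Then reapply (call).

*(abs).* Here $w=[w_i\to u_i]_{i\le k}$, the stock $A$ is $A_1,\dots,A_k$, and $K,A_i,w_i\vdash u_i$ for each $i$. Follow the occurrence of $w_i\to u_i$ upwards in a derivation of $K,B,w\vdash v$. At each rule it passes to exactly one premise, until it is consumed by a (call) with premises
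$$K',B_1\vdash w_i,\qquad K',B_2,u_i\vdash v',\qquad\text{where }K'\supseteq K.$$
Two cuts on the smaller types $w_i$ and $u_i$ give $K',B_1,B_2,A_i\vdash v'$. Use this derivation in place of that (call), and replace the arrow by $A_i$ in the sequents below it. Doing this for $i=1,\dots,k$ in turn yields $K,A,B\vdash v$. ∎

For $j=(\gamma;u)\in W^n\times W$, put
$$\hat\jmath=[\gamma_1\to[\gamma_2\to\cdots[\gamma_n\to u]\cdots]],$$
with $\hat\jmath=u$ when $n=0$. Regard $\gamma$ also as the stock $\gamma_1,\dots,\gamma_n$. Lemma 4 and the rule (abs) give
$$\hat\jmath,\gamma\vdash u,\qquad\text{and}\qquad\Gamma,\gamma\vdash u\ \Longrightarrow\ \Gamma\vdash\hat\jmath.\tag{3}$$

**Definition.** Let $T\subseteq W^n\times W$.

- $T$ is **observable** if there is a single countable $\Phi$ with $\hat\jmath\vdash_\Phi[\,]$ for all $j\in T$.
- $T$ is **producible** if there is a single countable $\Phi$ with $\vdash_\Phi\hat\jmath$ for all $j\in T$.
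- A weight is **causal** if it has a presentation $F$ in which the support of $F(s,\cdot)$ is producible for every seed $s$. Here $\Phi$ may depend on $s$.

Write $F\approx G$ if $\langle F,h\rangle=\langle G,h\rangle$ for every $h\in U(W^n\times W)$ with observable support. Define
$$\mathcal D_n=\{\text{causal weights on }W^n\times W\}/\!\approx,\qquad [\![M]\!]=\text{the class of }|M|.$$
We identify a class with its functional on functions of observable support. Causality of $|M|$ is proved below.

For example, $\{[r\to1]:r\in\mathbb R\}$ is not observable, since $r$ would have to lie in $\mathrm{cl}_\Phi\emptyset$. The set $\{[\,[\,]\to r,\ r\to1\,]:r\in\mathbb R\}$ is observable, because the first call reveals $r$.

**The pure case.** When $R=\emptyset$, every type satisfies both $\vdash w$ and $w\vdash[\,]$. To see this, induct on $w=[w_i\to u_i]_i$. From $w_i\vdash[\,]$ and $\vdash u_i$, a cut on $[\,]$ gives $w_i\vdash u_i$, so $\vdash w$ by (abs). From $\vdash w_i$ and $u_i\vdash[\,]$, (call) gives $[w_i\to u_i]\vdash[\,]$, and cuts on $[\,]$ combine these into $w\vdash[\,]$. So in the pure case there is no quotient: $\mathcal D_n=[0,\infty]^{W^n\times W}$.

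Call an operation on weights *admissible* if it has the form
$$O(F_1,\dots,F_k)(j)=\sum_{j_1,\dots,j_k}\kappa(j_1,\dots,j_k,j)\,F_1(j_1)\cdots F_k(j_k),$$
where $\kappa$ is ordinary and, for some $\Phi$, $\kappa(j_1,\dots,j_k,j)>0$ implies $\hat\jmath_1,\dots,\hat\jmath_k\vdash_\Phi\hat\jmath$.

**Lemma 5.** Countable sums and admissible operations preserve causality. They respect $\approx$ on causal weights.

*Proof.* The claims for sums are immediate.

For causality of $O(F_1,\dots,F_k)$, fix all the seeds and take the union of the finitely many sets $\Phi$ involved. Every $j$ in the support has witnesses $j_i$ with $\vdash\hat\jmath_i$ and $\hat\jmath_1,\dots,\hat\jmath_k\vdash\hat\jmath$. Cut gives $\vdash\hat\jmath$.

For $\approx$, it suffices to change one argument at a time, say the first. Let $h$ have observable support, and let $s=(s_2,\dots,s_k)$ range over the seeds of causal presentations of the other arguments. Then
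$$\langle O(F_1,\dots,F_k),h\rangle=\int\langle F_1,h_s\rangle\,ds,$$
where
$$h_s(j_1)=\sum_{j_2,\dots,j_k,j}\kappa(j_1,\dots,j_k,j)\,h(j)\prod_{i\ge2}F_i(s_i,j_i).$$
If $h_s(j_1)>0$, there are $j_2,\dots,j_k,j$ with
$$\vdash\hat\jmath_i\ \ (i\ge2),\qquad\hat\jmath_1,\dots,\hat\jmath_k\vdash\hat\jmath,\qquad\hat\jmath\vdash[\,].$$
These hold for a countable $\Phi$ that depends on $s$ but not on $j_1$. Cut gives $\hat\jmath_1\vdash_\Phi[\,]$. So each $h_s$ has observable support, and the integrand depends only on the class of $F_1$. ∎

**Proof of Theorem 1(a), (b), and the "if" direction of (c).** We check that each clause, other than those for names and $\mathsf{sample}$, is a countable sum of admissible operations.

Except for abstraction, every nonzero summand has $j_i=(\gamma^i;v_i)$ and $j=(\gamma;u)$, with one of the following derivable sequents:

| Clause | Sequent |
|---|---|
| variable | $\gamma\vdash u$, which is $u\vdash u$ |
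| constant $r$ | $\vdash_{\{r\}}u$, for $u\in\{[\,],r\}$ |
| application | $[w\to u],w\vdash u$ |
| choice | $u\vdash u$ |
| primitive $f$ | $r_1,\dots,r_k\vdash_{\{f\}}u$, for $u\in\{[\,],f(\vec r)\}$ |
| conditional | $r,u\vdash u$ |

In the first two rows $k=0$, and (3) gives $\vdash\hat\jmath$. In the other rows $\gamma=\gamma^1\cdots\gamma^k$, and the displayed sequent is $v_1,\dots,v_k\vdash u$. Cut it against the sequents $\hat\jmath_i,\gamma^i\vdash v_i$ and apply (3). This gives $\hat\jmath_1,\dots,\hat\jmath_k\vdash\hat\jmath$.

Abstraction has one summand for each $k$, with $j_i=(\gamma^i,w_i;u_i)$. Apply Lemma 4(a) and (abs) to the sequents $\hat\jmath_i,\gamma^i,w_i\vdash u_i$, and then apply (3).

Reordering variables and adding unused ones are admissible by Lemma 2(a) and (3). The weight of $\mathsf{sample}$ is causal, with $\Phi=\{s\}$ at seed $s$.

By Lemma 5 and the defining induction, every $|M|_\ell$ is causal, and hence so is $|M|$. By Lemma 5 again, all constructors descend to the sets $\mathcal D_n$, with names and $\mathsf{sample}$ as constants. This proves (a).

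Part (b) follows from Proposition 3, since $\{[\,]\}$ is observable. If $[\![M]\!]=[\![N]\!]$, then (a) gives $[\![C[M]]\!]=[\![C[N]]\!]$ for every closing context $C$, and (b) gives $P(C[M])=P(C[N])$. ∎

## 6. Completeness

We cover each observable set by countably many finite-dimensional families of types. On each family, we recover the denotation from termination probabilities.

### 6.1 Probes

Take two sorts of variables, *real* and *function*. Let $y$ range over both sorts and $z$ over function variables. Let $e$ range over expressions built from real variables, real constants and primitives. *Probes* are
$$\pi::=e\ \mid\ \langle y_1.\pi_1,\dots,y_k.\pi_k\rangle\ \mid\ \mathsf{let}\ y=z\,\pi_1\ \mathsf{in}\ \pi_2\qquad(k\ge0).$$
Bound variables are distinct from each other and from the free ones. In the pure case there are no real variables and no expressions.

Let $\rho$ assign a real to every real variable, free or bound. We define a type $\mathrm{out}(\pi)$, and a multiset $\mathrm{use}_z(\pi)$ for each $z$ not bound in $\pi$. Both depend on $\rho$. Write $\mathrm{ty}(y.\pi)$ for $\rho(y)$ if $y$ is real, and for $\mathrm{use}_y(\pi)$ otherwise.

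- For an expression $e$: $\mathrm{out}$ is its value under $\rho$, and every $\mathrm{use}_z$ is $[\,]$.
- For $\langle y_i.\pi_i\rangle_{i\le k}$: $\mathrm{out}=[\mathrm{ty}(y_i.\pi_i)\to\mathrm{out}(\pi_i)]_{i\le k}$ and $\mathrm{use}_z=\prod_i\mathrm{use}_z(\pi_i)$.
- For $\mathsf{let}\ y=z\,\pi_1\ \mathsf{in}\ \pi_2$: $\mathrm{out}=\mathrm{out}(\pi_2)$ and $\mathrm{use}_{z'}=\mathrm{use}_{z'}(\pi_1)\,\mathrm{use}_{z'}(\pi_2)$, with one extra arrow $\mathrm{out}(\pi_1)\to\mathrm{ty}(y.\pi_2)$ when $z'=z$.

An *observer* is a binder $y.\pi$ with no free variables and with $\mathrm{out}(\pi)=[\,]$. The last condition does not depend on $\rho$. An observer with $m$ real variables defines a Borel map
$$\theta:\mathbb R^m\to W,\qquad\theta(\rho)=\mathrm{ty}(y.\pi).$$

The map $\theta$ is finite-to-one. Indeed, induction on probes shows that the value of each bound real variable occurs as a leaf of $\mathrm{out}(\pi)$, or of $\mathrm{use}_z(\pi)$ for a free $z$. So for an observer, every coordinate of $\rho$ is a leaf of the finite tree $\theta(\rho)$.

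**Lemma 6.** Every observable subset of $W$ is covered by the images $\theta(\mathbb R^m)$ of countably many observers.

*Proof.* Suppose $K,A\vdash_\Phi v$. Name the elements of $K$ by real variables, and label each arrow occurrence of $A$ by a function variable. We claim that there are a probe $\pi$, with constants and primitives from $\Phi$, and values for its bound real variables, such that $\mathrm{out}(\pi)=v$ and each $\mathrm{use}_z(\pi)$ consists of the arrows labelled $z$.

Induct on the derivation. For (real), take an expression witnessing membership in $\mathrm{cl}_\Phi K$. In the other two rules, arrows keep their labels as they pass to a premise. Each new hypothesis ($w_i$ in (abs), $u$ in (call)) receives a fresh variable. This is a real variable naming it if it is real, and otherwise a function variable labelling all its arrows. Combine the probes of the premises with $\langle\cdots\rangle$ for (abs). For (call) use $\mathsf{let}$, with $z$ the label of the consumed arrow. The required equations are then the defining equations of $\mathrm{out}$ and $\mathrm{use}$.

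Applying the claim to $w\vdash_\Phi[\,]$, with a single variable $y$ for $w$, gives an observer over $\Phi$ whose image contains $w$. Up to renaming there are only countably many observers over $\Phi$. ∎

### 6.2 From probes to tests

Attach a parameter $t_e$ to each occurrence of a subprobe of the form $e$, and a parameter $t_i$ to each branch of each bracket. Let $d$ be the total number of parameters, and put $\varepsilon=2^{-d}$. Choose dyadic parameter values $t\in[0,\varepsilon]^d$, and a threshold $b_y\in\mathbb R$ for each bound real variable $y$.

A finite convex combination of terms with dyadic coefficients can be written using ⊕. Its weight is the same combination of their weights. Define terms $\pi^*$ and $G(y.\pi)$ by

$$\begin{aligned}
e^*&=t_e\cdot e+(1-t_e)\cdot\lambda x.\Omega,\\
\langle y_i.\pi_i\rangle_{i\le k}^*&=\lambda y.\Big(\sum_it_i\cdot G(y_i.\pi_i)[y/y_i]+\big(1-\sum_it_i\big)\cdot\Omega\Big),\\
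(\mathsf{let}\ y=z\,\pi_1\ \mathsf{in}\ \pi_2)^*&=(\lambda y.G(y.\pi_2))\,(z\,\pi_1^*).
\end{aligned}$$

Nested primitives in $e$ are evaluated using $\mathsf{let}$. If $y$ is a function variable, put $G(y.\pi)=\pi^*$. If $y$ is real, put
$$G(y.\pi)=\mathsf{let}\ q=\mathrm{lt}(y,b_y)\ \mathsf{in}\ \mathsf{if}\ q\ \mathsf{then}\ \pi^*\ \mathsf{else}\ \Omega\qquad(q\text{ fresh}).$$

These terms contain neither $\mathsf{sample}$ nor names. So their weights are ordinary and can be computed pointwise. The *multilinear coefficient* of a power series in the parameters of $\pi$ is the coefficient of the product of all those parameters.

**Lemma 7.** Substitute reals $\rho_0$ for the free real variables of $\pi^*$. Then $|\pi^*|(\gamma;u)$ is given by a power series in $t$ whose coefficients are nonnegative and upper semianalytic in $(\rho_0,\gamma,u)$. Its multilinear coefficient is
$$\sum_{\rho<b}C_\pi(\rho_0,\rho)\ \mathbf 1\{u=\mathrm{out}(\pi),\ \gamma_z=\mathrm{use}_z(\pi)\text{ for all }z\}.\tag{4}$$
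Here $\rho$ ranges over values of the bound real variables, and $\rho<b$ is meant coordinatewise. The function $C_\pi$ is Borel, takes positive integer values, and does not depend on $b$.

The same holds for $|G(y.\pi)|(\gamma,w;u)$, with $y$ counted as bound and with the extra condition $w=\mathrm{ty}(y.\pi)$ in (4).

*Proof.* We first derive the statement for $G(y.\pi)$ from that for $\pi$. If $y$ is a function variable, the two statements coincide. If $y$ is real, the clauses and $|\Omega|=0$ give
$$|G(y.\pi)|(u)=\sum_{r<b_y}|y|(r)\star|\pi^*|(u).$$
This vanishes unless the $y$-coordinate is a real $r<b_y$. In that case it equals
$$|\pi^*|(\gamma,[\,];u)+|\pi^*|(\gamma,r;u)=|\pi^*[r/y]|(\gamma;u),$$
by Lemma 2(b). This gives the statement for $G(y.\pi)$.

Now induct on $\pi$. In each case the displayed formula also yields the power series, with nonnegative upper semianalytic coefficients.

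*Expression.* Let $r$ be the value of $e$ under $\rho_0$. Proposition 3 and Lemma 2(a) give $|e|=\delta\chi_r$ and $|\lambda x.\Omega|(u)=\delta\,\mathbf 1\{u=[\,]\}$. Hence
$$|e^*|(u)=\delta\cdot\big(\mathbf 1\{u=[\,]\}+t_e\,\mathbf 1\{u=r\}\big).$$
So (4) holds with $C_e=1$.

*Let.* The clauses give
$$|\pi^*|(u)=\sum_{w,v}|G(y.\pi_2)|(\cdot,v;u)\star|z|([w\to v])\star|\pi_1^*|(w).$$
The parameters of $\pi_1$ and $\pi_2$ are disjoint, so their multilinear coefficients multiply. This gives (4) with $C_\pi=C_{\pi_1}C_{\pi_2}$.

*Bracket.* The weight vanishes on reals. For an arrow $a=(w\to v)$, put $G_i(a)=|G(y_i.\pi_i)|(\cdot,w;v)$. At $u=[a_1,\dots,a_l]$,
$$|\pi^*|(u)=\Big(\sum_it_iG_i(a_1)\Big)\star\dots\star\Big(\sum_it_iG_i(a_l)\Big).$$
The $G_i$ have pairwise disjoint sets of parameters, none containing $t_1,\dots,t_k$. So the multilinear monomial arises only when $l=k$ and each branch is chosen in exactly one factor.

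Insert the multilinear coefficients of the $G_i$ and fix $\rho$. We must count the bijections that match the arrows $\mathrm{ty}(y_i.\pi_i)\to\mathrm{out}(\pi_i)$ with the list $a_1,\dots,a_k$. There are none unless $u=\mathrm{out}(\pi)$. In that case their number is $\mathrm{out}(\pi)!$, the product of the factorials of the multiplicities in that multiset. So (4) holds with $C_\pi=\mathrm{out}(\pi)!\,\prod_iC_{\pi_i}$. ∎

### 6.3 Proof of Theorem 1(d) and the "only if" direction of (c)

Let $M,N$ be closed. Suppose they have the same termination probability in every context
$$T_{t,b}=(\lambda y.G(y.\pi))\,\square,$$
where $y.\pi$ is an observer. We show that $|M|\approx|N|$.

Fix an observer, with its map $\theta:\mathbb R^m\to W$ and its function $C=C_\pi$. Define a Borel measure on $\mathbb R^m$ by
$$\nu_M(D)=\langle|M|,\ \theta_!(C\,\mathbf 1_D)\rangle,$$
and define $\nu_N$ in the same way.

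**Step 1: $\nu_M=\nu_N$.** Fix $b$. By Lemma 7, $|G(y.\pi)|(w;[\,])=\sum_\alpha t^\alpha g_\alpha(w)$, where $\alpha$ ranges over $\mathbb N^d$ and $g_\alpha\in U(W)$. The multilinear coefficient is $\theta_!(C\,\mathbf 1_{\{\rho<b\}})$. Proposition 3 and the application clause give
$$P(T_{t,b}[M])=\sum_\alpha t^\alpha\,\langle|M|,g_\alpha\rangle\tag{5}$$
for all dyadic $t\in[0,\varepsilon]^d$.

The coefficients in (5) are nonnegative, and the sum at $t=(\varepsilon,\dots,\varepsilon)$ is at most 1. So the series converges uniformly on $[0,\varepsilon]^d$, and its multilinear coefficient satisfies
$$\nu_M\{\rho<b\}\le\varepsilon^{-d}.\tag{6}$$
The same holds for $N$.

The two series agree at the dyadic points, hence on the whole cube, hence coefficient by coefficient. Thus $\nu_M\{\rho<b\}=\nu_N\{\rho<b\}$ for every $b$. The bound (6) does not depend on $b$, so both measures are finite. Finite Borel measures on $\mathbb R^m$ that agree on these orthants are equal.

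**Step 2: agreement on the image of $\theta$.** For $g\in U(\mathbb R^m)$ we have
$$\langle|M|,\theta_!(Cg)\rangle=\int g\,d\nu_M.\tag{7}$$
For Borel $g$, this follows by writing $g$ as a countable nonnegative combination of indicators. A general $g$ is universally measurable, so it lies between two Borel functions that agree $\nu_M$-almost everywhere. Monotonicity then gives (7).

Let $h\in U(W)$ be supported in $\theta(\mathbb R^m)$. Since $\theta$ is finite-to-one, this image is Borel, and $\theta_!C$ is Borel, finite and positive on it. Therefore $g=(h/\theta_!C)\circ\theta$ belongs to $U(\mathbb R^m)$, and $\theta_!(Cg)=h$. By (7) and Step 1, $\langle|M|,h\rangle=\langle|N|,h\rangle$.

**Step 3: all observable sets.** Let $h$ have observable support. Lemma 6 covers the support by countably many Borel images of observers. Make these sets disjoint, split $h$ accordingly, apply Step 2 to each part, and add. This proves $|M|\approx|N|$.

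**Open terms.** Let $M,N$ have free variables $\vec x$, and suppose they agree in all the contexts $T_{t,b}[\lambda\vec x.\square]$. By the closed case, $|\lambda\vec x.M|\approx|\lambda\vec x.N|$.

By the abstraction clause, $|M|$ is the pullback of $|\lambda\vec x.M|$ along $p:j\mapsto\hat\jmath$. So $\langle|M|,h\rangle=\langle|\lambda\vec x.M|,p_!h\rangle$, and likewise for $N$. If $h$ has observable support, then so does $p_!h$, by definition. Hence $|M|\approx|N|$.

Thus agreement in these particular contexts implies $[\![M]\!]=[\![N]\!]$, which by §5 implies $M\simeq N$. This completes the proof of Theorem 1. ∎

## 7. Two consequences

### Relation to tossing processes

The semantics of [1] keeps the coin sequence, while ours integrates it out. In the pure calculus, this identifies two programs exactly when their results match after an invertible tossing process. The statement is a coin-sequence counterpart of the bisimilarity theorem of Crubillé and Dal Lago [8].

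**Corollary 8.** Closed pure terms $M,N$ are contextually equivalent if and only if there is a measure-preserving Borel bijection $T$ between conull subsets of $2^\omega$ with the following property. For every $\alpha$ in its domain, $M$ on coins $\alpha$ and $N$ on coins $T\alpha$ either both diverge, or reach values with the same denotation.

*Proof.* Sufficiency follows from Theorem 1(b) and (c).

For necessity, fix an arrow $a$. In the pure case $\{[a]\}$ is observable. Lemma 6 and (6), with $m=0$, give a finite $B_a$ such that $|V|([a])\le B_a$ for every closed value $V$. So the vector $\xi_V=(|V|([a]))_a$ lies in the compact metrisable cube $\prod_a[0,B_a]$. It determines $|V|$, because $|V|([a_1,\dots,a_k])=\prod_i\xi_V(a_i)$.

By Proposition 3, the entries of $|M|$ are the moments of the subprobability law of $\xi_V$, where $V$ is the result of $M$. If $M\simeq N$, the Stone–Weierstrass theorem shows that this law is the same for $M$ and $N$.

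There are only countably many values. So each term partitions $2^\omega$ into countably many Borel pieces, one for each denotation and one for divergence, and corresponding pieces have equal measure. Match the pieces of positive measure by the isomorphism theorem for atomless measures [16, 17.41]. ∎

### The restriction to observable sets is necessary

Suppose the equality test $\mathrm{eq}$ is a primitive, and put
$$M=\mathsf{let}\ x=\mathsf{sample}\ \mathsf{in}\ \lambda y.\mathrm{eq}(x,y),\qquad N=\lambda y.\mathrm{lt}(y,y).$$
The set $\{[r\to1]:r\in\mathbb R\}$ has mass 1 under $|M|$ and mass 0 under $|N|$. So the two weights differ.

Both weights are supported on types $[r_i\to v_i]_i$ with each $v_i\in\{[\,],0,1\}$. In a derivation of $[r_i\to v_i]_i\vdash_\Phi[\,]$, the only reals that can enter a stock are 0 and 1. Hence every $r_i$ lies in the countable set $\mathrm{cl}_\Phi\{0,1\}$. For each $s$ outside that set, $|\lambda y.\mathrm{eq}(s,y)|$ and $|N|$ agree on all such types.

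Proposition 3 therefore gives $[\![M]\!]=[\![N]\!]$, and so $M\simeq N$. This is the privacy equation studied in [19], here in untyped contexts with recursion and arbitrary Borel primitives.
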